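\documentclass[10pt,a4paper]{amsart}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness for pseudomonotone $p$-Laplace equations]{Uniqueness and non-uniqueness for $p$-Laplace equations with a coefficient depending on the solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
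We determine when the Dirichlet problem for $-\nabla\cdot(b(x,u)|\nabla u|^{p-2}\nabla u)=f$, with $p>2$ and a smooth positive coefficient, has at most one bounded solution for every $f$. If the dimension is $n\ge2$ and $b$ is not of the form $b_1(x)b_2(u)$, this happens exactly when $n=2$ and $p\le4$. In all other cases we obtain a second solution by lifting the boundary values and truncating the coefficient at a suitable barrier. The limiting exponent $p=4$ is that of the steady shallow ice equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is concerned with the uniqueness of weak solutions to the equation
\begin{equation}\label{eq}
-\nabla\cdot\big(b(x,u)|\nabla u|^{p-2}\nabla u\big)=f\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$ is open and bounded, the coefficient $b$ is bounded away from zero and Lipschitz continuous with respect to $u$, and
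$$
p>2,\qquad n\ge2 .
$$
The operator is the standard example of a pseudomonotone operator which need not be monotone. For bounded $b$, solutions to the Dirichlet problem exist by the theorem of Leray and Lions \cite{LL}.

If $b(x,u)=b_1(x)b_2(u)$, a change of the unknown makes the operator strictly monotone, and uniqueness is immediate. For general coefficients and $p=2$ uniqueness is classical, see \cite{DDS,Tr,CC,Ar}. Boccardo, Gallou\"et and Murat \cite{BGM} proved it for $1<p\le2$ and a wide class of operators, and they showed that it fails within that class if $p>2$. See also \cite{CM}. For the model equation \eqref{eq} with $p>2$, the closest earlier work is that of Casado-D\'{\i}az, Murat and Porretta \cite{CMP}. They established uniqueness if $n=1$, and also if $f$ does not change sign. As far as we know, the remaining case of a sign-changing right-hand side in dimension $n\ge2$ has stayed open.

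It is this case which occurs in glaciology. In the shallow ice approximation, the steady surface $u$ of an ice mass over a bed $z$ solves
\begin{equation}\label{ice}
-\nabla\cdot\big((u-z)^\alpha|\nabla u|^{p-2}\nabla u\big)=f
\end{equation}
with $n=2$ and $\alpha=p+1$. Glen's flow law corresponds to $p=4$, and $f$ is positive where snow accumulates and negative where ice melts. Jouvet and Bueler \cite{JB} proved existence for the associated obstacle problem over general beds, but uniqueness only over flat ones. The loss of monotonicity caused by the bed is also the reason why the recent work \cite{Pi} is confined to flat beds.

We show that the answer depends on the dimension and on $p$. In the plane, the comparison principle holds for $2<p\le4$ and every right-hand side, provided that $\partial_u\log b$ is Lipschitz continuous (Theorem~\ref{thm:A}). If $n\ge3$, or if $n=2$ and $p>4$, uniqueness fails for \emph{every} smooth coefficient which is not a product (Theorem~\ref{thm:B}). If Lipschitz continuity in $x$ is weakened to H\"older continuity, it fails in the plane for every $p>2$ (Theorem~\ref{thm:C}). In particular, the sign condition of \cite{CMP} cannot be dropped for any $n\ge2$ and $p>2$, even for continuous $f$. For \eqref{ice} we obtain uniqueness in ice-covered regions over arbitrary Lipschitz beds up to and including Glen's exponent, and non-uniqueness beyond it. Free margins, where $u=z$, are not treated here.

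Our second solutions come from the approximation scheme by which B\"ogelein, Dietrich and Vestberg \cite{BDV} proved existence for the parabolic version of \eqref{ice}. They raise the boundary values by $\frac1k$, truncate the coefficient from both sides, and adjust the right-hand side to a lower barrier. Comparison with the barrier is then possible because the coefficient is frozen underneath it. We apply this idea with a barrier for which an arbitrarily small lifting of the boundary values raises the solution by a fixed amount.

\section{Setting and main results}

Throughout, $p>2$ and $b\colon\R^n\times\R\to\R$ is a locally bounded Carath\'eodory function with $\inf b>0$. We assume that
\begin{equation}\label{def:theta}
\theta(x,s):=\tfrac1{p-1}\,\partial_s\log b(x,s)
\end{equation}
exists and is continuous, and that on bounded sets it is Lipschitz continuous in $s$, uniformly in $x$. We write $A(\xi):=|\xi|^{p-2}\xi$.

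\begin{defin}\label{def:sol}
Let $f\in W^{-1,p'}(\Omega)$. A function $u\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$ is a weak subsolution to \eqref{eq} if
$$
\int_\Omega b(x,u)A(\nabla u)\cdot\nabla\varphi\dd x\le\langle f,\varphi\rangle
$$
for all nonnegative $\varphi\in W^{1,p}_0(\Omega)$. Weak supersolutions satisfy the reverse inequality, and weak solutions satisfy both. A weak solution in $W^{1,p}_0(\Omega)$ is called a solution to the Dirichlet problem.
\end{defin}

\begin{theo}\label{thm:A}
Let $n=2$ and $2<p\le4$, and let $\theta$ be locally Lipschitz continuous in $(x,s)$. Suppose that $u,v\in W^{1,p}(\R^2)$ are a weak subsolution and a weak supersolution to \eqref{eq} in $\Omega$, respectively, and that $(u-v)_+\in W^{1,p}_0(\Omega)$. Then $u\le v$ in $\Omega$.
\end{theo}

\begin{theo}\label{thm:B}
Let either $n\ge3$ and $p>2$, or $n=2$ and $p>4$. Suppose that $b\in C^3$ and that $\nabla_x\theta(x_o,s_o)\ne0$ for some $(x_o,s_o)\in\Omega\times\R$. Then there is a continuous vector field $H$ with compact support in $\Omega$ such that the Dirichlet problem with $f=-\nabla\cdot H$ has two different solutions. If $n\ge3$ or $p>3+\sqrt3$, then $f$ can be chosen continuous.
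\end{theo}

The theorem applies for instance to $b(x,s)=2+\sin(x_1+s)$.

\begin{theo}\label{thm:C}
Let $n=2$, $p>2$ and $\sigma\in(0,1)$. There is a bounded coefficient $b$, smooth in $s$, with $b,\partial_sb\in C^{0,\sigma}(\R^2\times\R)$, and a continuous vector field $H$ with compact support in $\Omega$, such that the Dirichlet problem with $f=-\nabla\cdot H$ has two different solutions. If $\sigma<\frac{p-2}{p-1}$, then $f$ can be chosen continuous.
\end{theo}

\begin{cor}\label{cor:class}
Let $n\ge2$, $p>2$ and $b\in C^3$, and let $\Omega$ be connected. The Dirichlet problem has at most one solution for every $f\in W^{-1,p'}(\Omega)$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $b(x,s)=b_1(x)b_2(s)$ in $\Omega\times\R$;
\item[(ii)] $n=2$ and $p\le4$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:ice}
Let $n=2$ and $\alpha>0$, and consider weak solutions $u\in W^{1,p}(\R^2)$ to \eqref{ice} in $\Omega$ with $u>z$ in $\overline\Omega$. If $2<p\le4$ and $z$ is Lipschitz continuous, they are determined in $\Omega$ by $f$ and their boundary values. If $p>4$, this is false for every $z\in C^3(\R^2)$ with $\nabla z\not\equiv0$ in $\Omega$.
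\end{cor}

The mechanism behind these results can be described in electrical terms. A small difference $d=u-v$ of two solutions approximately satisfies
$$
\nabla\cdot\big[\M\big(\nabla d+d\,\theta(x,v)\nabla v\big)\big]=0,
$$
where the conductivity $\M$ has the size of $|\nabla v|^{p-2}$. If $\theta$ depends on $x$, then $\theta(x,v)\nabla v$ is in general not a gradient and acts as an electromotive force. We construct a function $v$ which conducts mainly along a wire of infinite length, on which this force has an infinite integral. In the plane such a wire has to spiral, and the leakage between its turns is negligible if $p>4$. We then solve truncated problems with the barrier $v$ and the boundary values $\frac1k$. The wire keeps their solutions $u_k$ at a fixed distance above $v$ on an interior surface, so that $\lim u_k$ is a second solution.

For Theorem~\ref{thm:A} we use that in the plane the oscillation of $v$ along a level line of $d$ is controlled by $\nabla v$ on the same line. If $p\le4$, this shows that each halving of $d$ uses up a fixed amount of a finite measure. Hence $d$ cannot decrease from a positive value to zero.

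\section{Preliminaries}

\subsection{Notation}
By $B_\rho$ we denote a ball of radius $\rho$, centered at the origin unless the context says otherwise, and by $|\cdot|_\infty$ the maximum norm. The letter $c\ge1$ stands for varying constants. Given $u$ and $v$, we always write
\begin{equation}\label{def:dmF}
d:=u-v,\qquad m:=|\nabla u|+|\nabla v|,\qquad F:=b(x,u)A(\nabla u)-b(x,v)A(\nabla v).
\end{equation}

\subsection{The difference of two fluxes}

\begin{lem}\label{lem:gauge}
Let $u,v\in W^{1,p}(\Omega)$ with $|u|,|v|\le K$, and let $\Lambda\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$. Set
\begin{equation}\label{def:wE}
w:=d\,e^\Lambda,\qquad E:=\theta(x,v)\nabla v-\nabla\Lambda .
\end{equation}
Then almost everywhere
$$
F=e^{-\Lambda}\M\big(\nabla w+w\tilde E\big),\qquad |\tilde E-E|\le c\,|d|\,|\nabla v|,
$$
where $\M(x)$ is a symmetric matrix with eigenvalues in $[m^{p-2}/c,\,c\,m^{p-2}]$. The constant depends only on $p,b,K$ and $\Omega$.
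\end{lem}

\begin{proof}
Let $\beta_u:=b(x,u)^{\frac1{p-1}}$ and $\beta_v:=b(x,v)^{\frac1{p-1}}$, so that $F=A(\beta_u\nabla u)-A(\beta_v\nabla v)$. The mean value of $DA$ over a segment $[\xi,\eta]$ is symmetric, with eigenvalues comparable to $(|\xi|+|\eta|)^{p-2}$. Therefore
$$
F=\M\big(\nabla d+(1-\beta_v/\beta_u)\nabla v\big)
$$
with $\M$ as claimed. It remains to note that $1-\beta_v/\beta_u=1-\exp(-\int_v^u\theta(x,s)\dd s)=d\,\theta(x,v)+O(d^2)$ and $\nabla d=e^{-\Lambda}(\nabla w-w\nabla\Lambda)$.
\end{proof}

The next lemma uses the test function familiar from \cite{Ar,CM,BGM}.

\begin{lem}\label{lem:kato}
Let $u$ be a weak subsolution and $v$ a weak supersolution to \eqref{eq} with $d_+\in W^{1,p}_0(\Omega)$. Then
$$
\int_{\Omega\cap\{d>0\}}F\cdot\nabla\varphi\dd x=0\qquad\text{for all }\varphi\in W^{1,p}(\R^n).
$$
\end{lem}

\begin{proof}
Lemma~\ref{lem:gauge} with $\Lambda=0$ and Young's inequality give $F\cdot\nabla d\ge-c\,d^2m^p$. For a smooth $\varphi$ with $\varphi\ge0$ in $\Omega$ we test with $\varphi\min\{d_+/\eps,1\}$ and find
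$$
\int_\Omega\min\{d_+/\eps,1\}\,F\cdot\nabla\varphi\dd x\le c\,\eps\int_\Omega\varphi\,m^p\dd x .
$$
Letting $\eps\downarrow0$ we obtain the claim with ``$\le$''. Since constants may be added to $\varphi$, this inequality holds for all smooth $\varphi$, and hence it is an equality. The general case follows by density.
\end{proof}

\subsection{Auxiliary tools}

We need the following case of Lieberman's Harnack inequality \cite[Section~1]{Li}.

\begin{lem}\label{lem:harnack}
Let $\psi\in C^1([0,\infty))$ be positive on $(0,\infty)$ with $1\le t\psi'(t)/\psi(t)\le p-1$. Let $d\in W^{1,p}(B_{2\rho})$ be a bounded nonnegative weak solution to $\nabla\cdot\mathcal A(x,d,\nabla d)=0$, where for all $s$ in the range of $d$
\begin{align*}
\mathcal A(x,s,\xi)\cdot\xi&\ge\tfrac1{c_o}|\xi|\psi(|\xi|)-c_o\tfrac s\rho\psi\big(\tfrac s\rho\big),&
|\mathcal A(x,s,\xi)|&\le c_o\big[\psi(|\xi|)+\psi\big(\tfrac s\rho\big)\big].
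\end{align*}
Then $d$ is continuous and $\sup_{B_\rho}d\le c(n,p,c_o)\inf_{B_\rho}d$.
\end{lem}

We also use the coarea formula
\begin{equation}\label{coarea}
\int_{\R^2}\varphi\,|\nabla g|\dd x=\int_\R\int_{\{g=t\}}\varphi\dd\HH\dd t ,
\end{equation}
which holds for continuous $g\in W^{1,p}(\R^2)$ and Borel functions $\varphi\ge0$, see \cite{MSZ}. It implies that $\{\nabla g=0\}$, as well as any given Lebesgue null set, meets almost every level set of $g$ in an $\HH$-null set.

\section{Level lines in the plane}

Functions in $W^{1,p}(\R^2)$ are identified with their continuous representatives. We first make level sets connected by cutting off side peaks and filling holes. This is a variant of Lebesgue's straightening procedure \cite{Le}.

\begin{lem}\label{lem:straight}
To each nonnegative $w\in W^{1,p}(\R^2)$ vanishing outside $B_R$ one can assign a function $g=\mathcal Sw$ of the same class with the following properties.
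\begin{enumerate}
\item[(i)] $\mathcal S$ is order preserving and positively homogeneous. If $w\ge t$ in $B_\rho$, then $g\ge t$ in $B_\rho$.
\item[(ii)] $g=w$ and $\nabla g=\nabla w$ almost everywhere in $\{\nabla g\ne0\}$.
\item[(iii)] For each $v\in W^{1,p}(\R^2)$ and almost every $t\in(0,w(0))$,
$$
\osc_{\{g=t\}}v\le\int_{\{g=t\}}|\nabla v|\dd\HH .
$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tilde w(x)$ be the supremum of $\min_\pi w$ over all paths $\pi$ from $0$ to $x$. Let $g(x)$ be the infimum of $\max_\pi\tilde w$ over all paths from $x$ to $\R^2\setminus B_R$. Then (i) holds, and $0\le\tilde w\le\min\{w,g\}$.

Appending a segment to a path shows that $\tilde w(y)\ge\min\{\tilde w(x),\min_{[x,y]}w\}$. Consequently $|\tilde w(x)-\tilde w(y)|\le\osc_{[x,y]}w$, and $\tilde w$ is locally constant in the open set $\{\tilde w<w\}$. In the same way $|g(x)-g(y)|\le\osc_{[x,y]}\tilde w\le\osc_{[x,y]}w$, and $g$ is locally constant in $\{g>\tilde w\}$. Thus $g$ is continuous, and it belongs to $W^{1,p}(\R^2)$ by absolute continuity on lines. Moreover, it takes only countably many values in $\{g\ne w\}$. This gives (ii).

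Let $t>0$. The set $\{g<t\}$ is the component of $\{\tilde w<t\}$ which contains $\R^2\setminus B_R$, so it is connected. For $t<w(0)$ the set $\{\tilde w>t\}$ is the component of $\{w>t\}$ which contains $0$. Every component of $\{g>t\}$ meets this set, since otherwise $g$ would be constant on the component while being equal to $t$ on its boundary. Hence $\{g>t\}$ is connected as well. For $0<t<w(0)$ it follows that $\{g\ge t\}$ and $\{g\le t\}\cup\{\infty\}$ are decreasing intersections of continua in the sphere $\R^2\cup\{\infty\}$, and thus continua. The sphere is unicoherent, that is, two continua which cover it have a connected intersection \cite{Ku}. Therefore $\{g=t\}$ is connected.

For smooth $v$ the image of $\{g=t\}$ is thus an interval, and its length is at most $\int_{\{g=t\}}|\nabla v|\dd\HH$ whenever the level set has finite length. In general we take smooth $v_i\to v$, uniformly and in $W^{1,p}$. Then $\int|\nabla v_i-\nabla v||\nabla g|\dd x\to0$, and by \eqref{coarea} we can pass to the limit along a subsequence for almost every $t$.
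\end{proof}

For the rest of this section let the assumptions of Theorem~\ref{thm:A} hold, and suppose that $0\in\Omega\subset B_R$ and $d(0)>0$. Choose $K$ with $|u|,|v|\le K$, and let $L$ be the maximum of $|\theta|$ on $\overline B_R\times[-K,K]$. For $|s|\le K$ we define
$$
\Lambda_s(x):=\int_s^{v(x)}\theta(x,\tau)\dd\tau,\qquad w_s:=\chi_\Omega\,d_+e^{\Lambda_s},\qquad g_s:=\mathcal Sw_s .
$$
By Lemma~\ref{lem:straight}\,(i) there are $\rho,t_o\in(0,1)$ such that $g_s>t_o$ in $B_\rho$ for all $s$, and
\begin{equation}\label{gs-compare}
g_{s'}\ge e^{-L|s-s'|}g_s .
\end{equation}

\begin{lem}\label{lem:level}
There is a constant $c_1$, independent of $s$, with the following property. For almost every $t\in(0,t_o)$ such that $\Sigma:=\{g_s=t\}$ contains a point with $|v-s|\le t$, we have
$$
J:=\int_\Sigma\frac{1+m^p}{|\nabla g_s|}\dd\HH\ge\frac1{c_1t}.
$$
\end{lem}

\begin{proof}
We write $g=g_s$ and omit $\mathrm d\HH$. Since $\Sigma$ meets every ray from the origin outside $B_\rho$, we have $\HH(\Sigma)\ge\rho$. By \eqref{coarea}, for almost every $t$ both $\HH(\Sigma)$ and
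$$
I:=\int_\Sigma m^{p-2}|\nabla g|
$$
are finite, and $\HH$-almost everywhere on $\Sigma$ we have $w_s=t$ and $\nabla w_s=\nabla g\ne0$. We apply Lemma~\ref{lem:kato} to all compositions of $g$ with smooth functions vanishing at zero. Together with \eqref{coarea} this gives
\begin{equation}\label{zero-flux}
\int_\Sigma F\cdot\frac{\nabla g}{|\nabla g|}=0
\end{equation}
for almost every $t$.

The Lipschitz continuity of $\theta$ implies $|\theta(x,v)\nabla v-\nabla\Lambda_s|\le c\,|v-s|$. On $\Sigma$ we therefore have $d\le ct$ and $|\nabla g|\le c(m+t)$, and Lemma~\ref{lem:gauge} holds with $|\tilde E|\le c(|v-s|+tm)$. Moreover, $|v-s|\le t+\int_\Sigma m$ on $\Sigma$ by Lemma~\ref{lem:straight}\,(iii). Hence \eqref{zero-flux} yields
\begin{equation}\label{I-est}
I\le c\,t\Big[t+\int_\Sigma m\Big]\int_\Sigma m^{p-2}(1+m).
\end{equation}

If $\int_\Sigma m\le t\,\HH(\Sigma)$, then the Cauchy--Schwarz inequality directly shows that
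$$
J\ge\HH(\Sigma)^2\Big[\int_\Sigma|\nabla g|\Big]^{-1}\ge\frac\rho{ct}.
$$
Otherwise $I>0$ and $t\le\rho^{-1}\int_\Sigma m$. In this case we use that $0\le4-p\le p$ to obtain
$$
\Big[\int_\Sigma m\Big]^2\le I\int_\Sigma\frac{m^{4-p}}{|\nabla g|}\le IJ,
\qquad
\Big[\int_\Sigma m^{p-2}(1+m)\Big]^2\le c\,IJ .
$$
Then \eqref{I-est} becomes $I\le c\,t\,IJ$, and we divide by $I$.
\end{proof}

\section{Construction of the barrier}\label{sec:barrier}

\subsection{Parameters and properties of the barrier}

Let $Q:=(-R,R)^n$ with $R\le1$ and $h(x):=(R-|x|_\infty)^{-1}$ for $x\in Q$. For large $j\in\N$ we set
$$
S_j:=\{h=j\},\qquad U_j:=\{j<h<j+1\},\qquad r_j:=e^{-j^4},\qquad G_j:=j^{7/2}.
$$
The index $j$ is dropped when no confusion can arise. We write $X\preceq Y$ if for each $\eta>0$ we have $X\le r^{-\eta}Y$ for all sufficiently large $j$, and $X\asymp Y$ if in addition $Y\preceq X$. Powers of $j$, of $e^{G_j}$ and of $r_j/r_{j+1}$ are $\asymp1$.

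We fix smooth cut-off functions $\eta_j$ and $\chi_j$ with values in $[0,1]$, whose derivatives are bounded by powers of $j$. The function $\eta_j$ equals $1$ where $|h-j|\le\frac15$ and is supported in $\{|h-j|<\frac14\}$. The function $\chi_j$ equals $1$ where $|h-j-\frac12|\le\frac1{10}$ and is supported in $\{|h-j-\frac12|<\frac15\}$.

Let $\theta_o:=\theta(\cdot,0)$ and let $\eps>0$ be small. We treat three cases simultaneously:
\begin{enumerate}
\item[(a)] $n\ge3$, $p>2$ and $\gamma:=r^{n-2-\eps}$;
\item[(b)] $n=2$, $p>4$ and $\gamma:=r^{\frac{p-4}{p-2}-\eps}$;
\item[(c)] $n=2$, $p>2$, $\sigma\in(0,1)$ and $\gamma:=r^{1-\sigma-2\eps}$.
\end{enumerate}
In cases (a) and (b) we assume that $b\in C^3$ and $\partial_1\theta_o>0$ in $\overline Q$. In case (c) we define
\begin{equation}\label{b-holder}
b(x,s):=e^{(p-1)\theta_o(x)\tau(s)},\qquad
\theta_o(x):=\sum_{j\text{ large}}r_j^\sigma\chi_j(x)\sin\big(x_1/r_j^{1-\eps}\big),
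\end{equation}
where $\tau\in C_0^\infty(\R)$ and $\tau(s)=s$ for $|s|\le1$. The terms of this sum have disjoint supports, size at most $r_j^\sigma$ and gradients at most $c\,r_j^{\sigma+\eps-1}$. Hence $\theta_o\in C^{0,\sigma}(\R^2)$. In all cases we put
\begin{equation}\label{def:mu}
\mu:=\gamma\,r^{\frac n{p-2}},\qquad\CC:=\gamma^{p-2}r^{2n-2}=\mu^{p-2}r^{n-2},\qquad\kappa:=\eps\min\{1,p-2\}.
\end{equation}
We take $\eps$ so small that $\gamma$ is a positive power of $r$ and that
\begin{equation}\label{mu-small}
\mu^2\le r^{n-1+\eps}\quad\text{in cases (a) and (b).}
\end{equation}
This is possible since $2(n-2)\ge n-1$ in case (a), and $\mu=r^{1-\eps}$ in case (b).

\begin{prop}\label{prop:barrier}
There is $v\in C^1(\R^n)$ with $|v|\le1$, which is smooth in $Q$ and vanishes outside $Q$, such that the following holds for all large $j$.
\begin{enumerate}
\item[(i)] $v=\mu_jx_2$ in $\{|h-j|<\frac1{20}\}$. In $U_j$ we have $|\nabla v|\preceq\gamma$ and $|D^2v|\preceq\gamma r^{-1-2\eps}$.
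\item[(ii)] Uniformly for all $\phi\in W^{1,p}(Q)$ with $\phi=0$ in $\{h<j\}$ and $\phi=1$ in $\{h>j+1\}$,
$$
\CC\preceq\int_{U_j}|\nabla v|^{p-2}|\nabla\phi|^2\dd x .
$$
\item[(iii)] There is a Lipschitz function $\Lambda$ on $\overline U_j$ with $|\Lambda|\le2G$, $|\nabla\Lambda|\le r^{-2}$, $\Lambda\le1$ on $S_j$ and $\Lambda\ge G-1$ on $S_{j+1}$, for which the field $E$ from \eqref{def:wE} satisfies
$$
\int_{U_j}|\nabla v|^{p-2}|E|^2\dd x\preceq r^\kappa\CC .
$$
\end{enumerate}
\end{prop}

The proof occupies the rest of this section.

\subsection{The wire}

In each $U_j$ we choose a self-avoiding path $\Gamma$ along the edges of the lattice $10r\Z^n$. It consists of three parts. The first is a segment in direction $e_1$, within distance $cj^{-2}$ of the positive $x_1$-axis, which starts at a point with $h=j+\frac1{10}+o(1)$. The second part lies in $\{|h-j-\frac12|<\frac1{20}\}$. The third is again such a segment in direction $e_1$, and it ends at a point with $h=j+\frac9{10}+o(1)$. The length of $\Gamma$ is at most $c\,r^{1-n}$. We write $\Gamma_\rho:=\Gamma+[-\rho,\rho]^n$.

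Together with the second part we construct a smooth function $v_j^1$ supported in $\{|h-j-\frac12|<\frac15\}$ and a $C^1$ vector field $X$ on $\Gamma_{4r}$, supported in the same zone, such that
\begin{gather}
|v_j^1|(1+|\nabla\theta_o|)\preceq r^{n-1},\qquad|\nabla v_j^1|\preceq r^\eps\gamma,\qquad|D^2v_j^1|\preceq\gamma/r,\label{v1}\\
X=-v_j^1\nabla\theta_o\ \text{ in }\Gamma_{3r},\qquad|X|\preceq r^{n-1},\qquad|DX|\preceq r^{n-2+\eps}.\label{X}
\end{gather}
In addition, the line integral of $X$ along $\Gamma$ will be equal to $G$, and its integrals along initial arcs of $\Gamma$ will lie in $[-1,G+1]$.

\subsubsection{Cases {\rm(a)} and {\rm(c)}}
Take a lattice cube in $\{|h-j-\frac12|<\frac1{20}\}$ which is centered on the positive $x_1$-axis, has side length comparable to $j^{-2}$, and has an odd number of lattice points on each edge. The lattice segments which cross it in direction $e_1$ will be called strands. Their number is odd and $\asymp r^{1-n}$. We order them so that consecutive strands are neighbors, and join them by single edges at alternating ends. The strands are then traversed alternately in directions $e_1$ and $-e_1$, beginning and ending with $e_1$. Prolonging the first and the last strand gives $\Gamma$.

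Write $x=(x_1,x')$, and let $P\subset\R^{n-1}$ be the set of positions of the strands with direction $e_1$. Let $\omega_o(x_1)\ge0$ be a cut-off function which is supported in the middle half of the $x_1$-range of the cube and equals $1$ in its middle third. Set $\omega:=\omega_o$ in case (a) and $\omega:=\omega_o\cos(x_1/r^{1-\eps})$ in case (c). With a fixed $\varphi\in C_0^\infty((-4,4)^{n-1})$ equal to $1$ in $[-3,3]^{n-1}$ we define
$$
v_j^1(x):=-\delta\,\omega(x_1)\sum_{y\in P}\varphi\Big(\frac{x'-y}r\Big).
$$
We let $X:=\delta\,\omega(x_1)\nabla\theta_o$ in the $4r$-neighborhoods of the strands from $P$, and $X:=0$ in the rest of $\Gamma_{4r}$. The tangential component of $X$ along $\Gamma$ is nonnegative. Its integral over one strand from $P$ is $\asymp\delta$ in case (a), and $\asymp\delta r^{\sigma+\eps-1}$ in case (c). We choose $\delta$ so that the total integral is $G$. Then $\delta\asymp r^{n-1}$ in case (a) and $\delta\asymp r^{2-\sigma-\eps}$ in case (c). In both cases $\delta/r\asymp r^\eps\gamma$, and \eqref{v1} and \eqref{X} follow.

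\subsubsection{Case {\rm(b)}}
Here the second part of $\Gamma$ is a square spiral. Its turns are the polygons with vertices
$$
(a,0),\ (a,a),\ (-a,a),\ (-a,-a),\ (a+10r,-a),\ (a+10r,0),
$$
for all $a\in10r\N$ such that the turn lies in $\{|h-j-\frac12|<\frac1{20}\}$. The number of turns is $\asymp r^{-1}$. We set $v_j^1:=\delta\chi_jx_2$ and $X:=-v_j^1\nabla\theta_o$. The curl of $-x_2\nabla\theta_o$ is $\partial_1\theta_o>0$. If we close a turn by a segment of length $10r$ and apply Green's theorem, we see that the integral of $X$ along the turn lies in $[\delta/c,c\delta]$. The integral along a part of a turn or of an end segment is at most $c\delta$ in absolute value. Thus the total integral equals $G$ for some $\delta\asymp r$. Since $r\le r^\eps\gamma$, all requirements are met. We record the stronger bound
\begin{equation}\label{v1-spiral}
|\nabla v_j^1|^{p-2}\preceq r^{p-2}=r^{\eps(p-2)}\CC\quad\text{in case (b).}
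\end{equation}

\subsection{Definition of the barrier}

We make $\Gamma$ conduct by adding small ripples. Let $\ell:=r/\lceil r^{-2\eps}\rceil$, and let $\zeta$ be the convolution of the characteristic function of $\Gamma_{2r}$ with a standard mollifier supported in $B_r$. Then $\zeta=1$ in $\Gamma_r$ and $\zeta=0$ outside $\Gamma_{3r}$. We define
$$
v_j^2:=\frac{\gamma\ell}{2\pi}\,\zeta\,\Big[\sin\frac{2\pi x_1}\ell+\sin\frac{2\pi x_2}\ell\Big].
$$
Since $\ell\asymp r^{1+2\eps}$, in all three cases we have
\begin{equation}\label{v2}
|v_j^2|(1+|\nabla\theta_o|)\preceq r^{n-1+\eps},\qquad|\nabla v_j^2|\le c\gamma,\qquad|D^2v_j^2|\le c\gamma/\ell .
\end{equation}
Finally, with $j_o$ large, we set
$$
v:=\sum_{j\ge j_o}\big(\mu_j\eta_jx_2+v_j^1+v_j^2\big).
$$
The sum is locally finite in $Q$, and $v$ and $\nabla v$ tend to zero at $\partial Q$. Hence $v\in C^1(\R^n)$, and property (i) follows from \eqref{v1} and \eqref{v2}.

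\subsection{Proof of property (ii)}

Denote the integral in (ii) by $\mathcal E$. Prolong $\Gamma$ by $5r$ at both ends to a path $\Gamma'$ with initial point $a_-$ and end point $a_+$. The set
$$
Y:=\big\{y\in(-r,r)^n:\cos(2\pi y_i/\ell)\ge\tfrac12\text{ for }i=1,2\big\}
$$
has measure $(2r)^n/9$. Let $y\in Y$. At every point $x\in\Gamma+y$ we have $x_i-y_i\in\ell\Z$ for $i=1$ or $i=2$, so that $|\nabla v_j^2|\ge\gamma/2$. The gradients of the other terms of $v$ are smaller than $\gamma$ by a positive power of $r$. Thus $|\nabla v|\ge\gamma/4$ on $\Gamma+y$. Near the two added segments of $\Gamma'+y$ the function $\zeta$ depends only on $x_1$. On these segments we therefore have $\partial_2v_j^2\ge0$ and $\partial_2v\ge\mu_{j+1}$. By \eqref{def:mu},
$$
\int_{\Gamma'+y}|\nabla v|^{2-p}\dd\HH\preceq r^{1-n}\gamma^{2-p}+r\mu^{2-p}=2r^{n-1}\CC^{-1}.
$$
Any cube of side $2r$ contains a portion of $\Gamma'$ of length at most $cr$. Hence the Cauchy--Schwarz inequality and Fubini's theorem give
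\begin{equation}\label{wire}
\fint_Y|\phi(a_++y)-\phi(a_-+y)|^2\dd y
\preceq\frac{r^{n-1}}{\CC}\fint_Y\int_{\Gamma'+y}|\nabla v|^{p-2}|\nabla\phi|^2\dd\HH\dd y\preceq\frac{\mathcal E}{\CC}.
\end{equation}

Next, let $Z$ be the axis-parallel cube centered on $S_j$ which has $a_-+re_1$ as the center of its outer face. Its side length is comparable to $j^{-2}$, and it contains $a_-+Y$. In one half of $Z$ we have $\phi=0$, and in the other half $\nabla v=\mu e_2$. We apply the Sobolev--Poincar\'e inequality with the exponent $s=\frac{2n}{n-2}$ if $n\ge3$, and with arbitrarily large $s$ if $n=2$. Since $\fint_{a_-+Y}\phi^2\dd x\le c\,r^{-2n/s}\|\phi\|_{L^s(Z)}^2$, this yields
$$
\fint_Y\phi(a_-+y)^2\dd y\preceq r^{2-n}\int_Z|\nabla\phi|^2\dd x\le r^{2-n}\mu^{2-p}\mathcal E=\frac{\mathcal E}{\CC}.
$$
The same estimate holds for $1-\phi$ at $a_+$, because $\mu_{j+1}\asymp\mu_j$. Combining both with \eqref{wire} we arrive at $1\preceq\mathcal E/\CC$.

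\subsection{Proof of property (iii)}

We first construct an approximate potential $\Lambda_o$ of $X$. Let $a_0,a_1,\dots$ be the successive lattice points of $\Gamma$, and let $\lambda_i$ be the integral of $X$ along $\Gamma$ from $a_0$ to $a_i$. The set $\Gamma_{4r}$ consists of the cubes $a_i+[-4r,4r]^n$ and of slabs of thickness $2r$ which connect consecutive cubes. In the $i$-th cube we set $\Lambda_o:=\lambda_i+X(a_i)\cdot(x-a_i)$. Across each slab we interpolate linearly between the two adjacent affine functions. These differ there by at most $c\,r^2\sup|DX|$, so \eqref{X} implies
\begin{equation}\label{potential}
|\nabla\Lambda_o-X|\preceq r^{n-1+\eps},\qquad|\nabla\Lambda_o|\preceq r^{n-1}\qquad\text{in }\Gamma_{4r}.
\end{equation}
Consistently with this definition, we set $\Lambda_o:=0$ in $\{h\le j+\frac14\}$ and $\Lambda_o:=G$ in $\{h\ge j+\frac34\}$. So far $\Lambda_o$ takes values in $[-2,G+2]$.

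Two points of $\Gamma_{4r}$ at distance less than $r$ belong to one cube and its adjacent slabs, so their difference quotient is $\preceq r^{n-1}$. Hence the function defined so far has Lipschitz constant $\preceq r^{-1}$. In case (b) the constant is even $\preceq1$. Indeed, two points of the spiral at distance $\rho$ are joined by a subarc of length at most $c(1+\rho/r)$, along which the integral of $X$ is $\preceq r+\rho$. The same bound holds for the arc between an end of $\Gamma$ and a point at distance $\rho$ from the corresponding set $\{h\le j+\frac14\}$ or $\{h\ge j+\frac34\}$. We extend $\Lambda_o$ to $Q$ with the same bounds and the same Lipschitz constant, and define
$$
\Lambda(x):=\Lambda_o(x)+\int_0^{v(x)}\theta(x,s)\dd s .
$$
The pointwise bounds in (iii) are then satisfied, and
\begin{equation}\label{E-formula}
E=-\nabla\Lambda_o-\int_0^v\nabla_x\theta(x,s)\dd s=-\nabla\Lambda_o-v\nabla\theta_o+O(v^2).
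\end{equation}
In case (c) the last term is absent. We split $U_j$ into three parts.

In the part where $|h-j-\frac12|\ge\frac14$, we have $\nabla\Lambda_o=0$ and $v_j^1=0$. In case (c) it follows that $E=0$. In the other cases $|E|\preceq\mu+r^{n-1+\eps}$, and so $|E|^2\preceq r^{n-1+\eps}$ by \eqref{mu-small}. The portion of $\Gamma_{3r}$ in this part has measure at most $c\,r^{n-1}$, and outside of it $|\nabla v|\preceq\mu$. The contribution to the integral in (iii) is therefore
$$
\preceq\big(\gamma^{p-2}r^{n-1}+\mu^{p-2}\big)r^{n-1+\eps}\preceq r^\eps\CC .
$$

In the rest of $\Gamma_{3r}$ we have $v=v_j^1+v_j^2$. Here \eqref{E-formula} and \eqref{X} give $E=X-\nabla\Lambda_o-v_j^2\nabla\theta_o+O(v^2)$. By \eqref{v1}, \eqref{v2} and \eqref{potential} we obtain $|E|\preceq r^{n-1+\eps}$, and the contribution is $\preceq r^{2\eps}\CC$.

In the remaining part we have $v=v_j^1$. In cases (a) and (c) this function is supported in $\Gamma_{4r}$, where $|E|\preceq r^{n-1}$. By \eqref{v1} the contribution is $\preceq r^{\eps(p-2)}\CC$. In case (b) we have $|E|\preceq1$, and the same bound follows from \eqref{v1-spiral}. This completes the proof of Proposition~\ref{prop:barrier}.\qed

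\section{The approximation scheme}\label{sec:approx}

We remain in the setting of Section~\ref{sec:barrier} and put
\begin{equation}\label{def:H}
H:=b(x,v)A(\nabla v),
\end{equation}
so that $v$ solves \eqref{eq} with $f=-\nabla\cdot H$.

\subsection{Weak solutions of the approximating problems}

For $K\ge1$ let $T_K(x,s):=\min\{K,\max\{s,v(x)\}\}$. For $k\in\N$ we consider
\begin{equation}\label{approx}
\left\{
\begin{array}{ll}
-\nabla\cdot\big[b\big(x,T_K(x,u_k)\big)A(\nabla u_k)\big]=-\nabla\cdot H&\text{in }Q,\\[4pt]
u_k=\frac1k&\text{on }\partial Q.
\end{array}
\right.
\end{equation}
The truncated coefficient lies between positive constants, so a weak solution $u_k\in\frac1k+W^{1,p}_0(Q)$ exists by \cite{LL}. As in \cite{BDV}, both truncations turn out to be inactive.

\begin{lem}\label{lem:bounds}
If $K$ is large enough, then $v\le u_k\le K$ and $\|\nabla u_k\|_{L^p(Q)}\le c$ for all $k\in\N$. In particular, $u_k$ is a weak solution to \eqref{eq} in $Q$ with $f=-\nabla\cdot H$.
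\end{lem}

\begin{proof}
We test \eqref{approx} with $(v-u_k)_+\in W^{1,p}_0(Q)$. Where this function is positive, the truncated coefficient equals $b(x,v)$. Hence
$$
\int_{\{u_k<v\}}b(x,v)\big(A(\nabla v)-A(\nabla u_k)\big)\cdot(\nabla v-\nabla u_k)\dd x=0,
$$
and the strict monotonicity of $A$ gives $u_k\ge v$.

The remaining constants depend only on $n$, $p$, $\inf b$ and $\sup|H|$. Testing with $u_k-\frac1k$ gives the gradient bound. For $M\ge1$ we test with $(u_k-M)_+$ and use H\"older's inequality to find $\int_Q|\nabla(u_k-M)_+|\dd x\le c\,|\{u_k>M\}|$. By Sobolev's inequality, the function $y(M):=\int_Q(u_k-M)_+\dd x$ satisfies
$$
y\le c\,|\{u_k>M\}|^{1+\frac1n}=c\,(-y')^{1+\frac1n}.
$$
Thus $y(1)\le c$, and $(y^{\frac1{n+1}})'\le-\frac1c$ as long as $y>0$. It follows that $u_k\le c$ independently of $K$ and $k$, and it suffices to take $K\ge c$.
\end{proof}

\subsection{Properties of the approximating solutions}

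We fix such a $K$ and use the notation \eqref{def:dmF} for the pair $u_k,v$, writing $d_k=u_k-v\ge0$. All estimates below are uniform in $k$.

\begin{lem}\label{lem:ring}
For large $j$ the function $d_k$ is continuous near $S_j$, and
$$
\max_{S_j}d_k\le e^{cj^2}\min_{S_j}d_k .
$$
\end{lem}

\begin{proof}
In $\{|h-j|<\frac1{20}\}$ we have $\nabla v=\mu e_2$. There $d_k$ solves $\nabla\cdot\mathcal A(x,d_k,\nabla d_k)=0$ with
$$
\mathcal A(x,s,\xi):=b(x,v+s)\big[A(\mu e_2+\xi)-A(\mu e_2)\big]+\big[b(x,v+s)-b(x,v)\big]A(\mu e_2).
$$
Let $\psi(t):=(\mu+t)^{p-2}t$. The first term has modulus at most $c\,\psi(|\xi|)$, and its product with $\xi$ is at least $|\xi|\psi(|\xi|)/c$. For $0\le s\le K+1$ and $\rho\le1$, the second term is bounded by $c\,\mu^{p-1}s\le c\,\psi(s/\rho)$. By Young's inequality, the assumptions of Lemma~\ref{lem:harnack} hold with a constant independent of $\mu$. Since $n\ge2$, any two points of $S_j$ can be joined by a chain of at most $cj^2$ admissible balls of radius $j^{-2}/c$. This proves the claim.
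\end{proof}

The next lemma is the decisive step.

\begin{lem}\label{lem:lower}
There are $j_1\in\N$ and $\nu>0$ such that $d_k\ge\nu$ on $S_{j_1}$ for all $k\in\N$.
\end{lem}

\begin{proof}
Since $\CC$ is a fixed power of $r$, we can fix $q>2$ such that
\begin{equation}\label{def:q}
r^{2q}+r^{(q-2)(p-2)-4}\preceq r^\kappa\CC .
\end{equation}
We claim that there is $j_1$, independent of $k$, such that for all $j\ge j_1$
\begin{equation}\label{propagate}
\max_{S_j}d_k\le r_j^q\qquad\Longrightarrow\qquad\max_{S_{j+1}}d_k\le r_{j+1}^q .
\end{equation}
Assume the inequality on the left, and suppose for the moment that
\begin{equation}\label{contra}
\min_{S_{j+1}}d_k\ge2e^{2-G}r^q .
\end{equation}
Let $\Lambda$ be as in Proposition~\ref{prop:barrier}\,(iii), and set $w:=d_ke^\Lambda$ and $a:=e\,r^q$. Then $w\le a$ on $S_j$ and $w\ge2a$ on $S_{j+1}$. Therefore $\phi:=\min\{1,(w/a-1)_+\}$ extends from $U_j$ to a function as in Proposition~\ref{prop:barrier}\,(ii). We test the difference of the equations for $u_k$ and $v$ with $1-\phi$. With $W:=U_j\cap\{a<w<2a\}$, Lemma~\ref{lem:gauge} gives
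$$
\int_We^{-\Lambda}m^{p-2}|\nabla\phi|^2\dd x\le c_2\int_We^{-\Lambda}m^{p-2}|\tilde E||\nabla\phi|\dd x .
$$
Let $W':=W\cap\{|\nabla\phi|\le2c_2|\tilde E|\}$. The part of the right-hand side over $W\setminus W'$ can be absorbed into the left-hand side. Since $e^{|\Lambda|}\preceq1$, we obtain
\begin{equation}\label{energy}
\int_Wm^{p-2}|\nabla\phi|^2\dd x\preceq\int_{W'}m^{p-2}|\tilde E|^2\dd x .
\end{equation}
In $W$ we have $d_k\preceq r^q$, and thus $|\tilde E|\preceq|E|+r^q\preceq r^{-2}$. In $W'$ it follows that
$$
|\nabla d_k|\le e^{-\Lambda}a\big(|\nabla\phi|+2|\nabla\Lambda|\big)\preceq r^{q-2},
$$
so that $m\preceq|\nabla v|+r^{q-2}$ there. We insert these bounds into \eqref{energy} and use $m\ge|\nabla v|$ on the left. Proposition~\ref{prop:barrier} and \eqref{def:q} then yield
$$
\CC\preceq\int_{U_j}|\nabla v|^{p-2}|E|^2\dd x+r^{2q}+r^{(q-2)(p-2)-4}\preceq r^\kappa\CC .
$$
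This is impossible for large $j$, so \eqref{contra} fails. Lemma~\ref{lem:ring} now shows that
$$
\max_{S_{j+1}}d_k\le\exp\big(cj^2-j^{7/2}-qj^4\big)\le\exp\big(-q(j+1)^4\big)
$$
for large $j$, which proves \eqref{propagate}.

If $\max_{S_{j_1}}d_k\le r_{j_1}^q$, then $\max_{S_j}d_k\to0$ as $j\to\infty$ by \eqref{propagate}. The trace of $d_k$ on $\partial Q$ would then vanish, whereas it equals $\frac1k$. Hence $\max_{S_{j_1}}d_k>r_{j_1}^q$, and another application of Lemma~\ref{lem:ring} finishes the proof.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that the open set $\Omega\cap\{d>0\}$ is not empty. After a translation it contains the origin, and $v$ is absolutely continuous on the $x_1$-axis. We use the notation of Lemma~\ref{lem:level}. Let $V(y)$ be the variation of $v$ on the segment $[0,ye_1]$. For $\tau\ge\tau_o:=-\log t_o$ and $|s|\le K$ we define
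$$
\Phi(\tau,s):=\int_{\{g_s>e^{-\tau}\}}(1+m^p)\dd x,\qquad
\xi(\tau,s):=\min\{y>0:g_s(ye_1)=e^{-\tau}\}\le R .
$$
Both quantities are nondecreasing in $\tau$. We call a triple $(\tau,s,y)$ admissible if
$$
s=v(ye_1),\qquad0\le y\le\xi(\tau,s),\qquad0\le\tau-\tau_o\le c_1\Phi(\tau,s)+(L+1)V(y).
$$
The triple $(\tau_o,v(0),0)$ is admissible. Every admissible triple satisfies
$$
\tau\le T:=\tau_o+c_1\int_{B_R}(1+m^p)\dd x+(L+1)V(R).
$$
Let $\eps:=e^{-T-1}$. We reach a contradiction by showing that from any admissible triple we can pass to another one in which $\tau$ has increased by at least $\eps$. Set
$$
y':=\xi(\tau+\eps,s),\qquad\Delta:=V(y')-V(y)\ge0 .
$$

Suppose first that $\Delta\le\eps$. For each $t\in(e^{-\tau-\eps},e^{-\tau})$ the level set $\{g_s=t\}$ meets the segment $[ye_1,y'e_1]$, on which $|v-s|\le\eps\le t$. By \eqref{coarea} and Lemma~\ref{lem:level},
$$
\Phi(\tau+\eps,s)-\Phi(\tau,s)\ge\int_{e^{-\tau-\eps}}^{e^{-\tau}}\frac{\mathrm dt}{c_1t}=\frac\eps{c_1}.
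$$
Hence $(\tau+\eps,s,y)$ is admissible.

If $\Delta>\eps$, we put $s':=v(y'e_1)$ and $\tau':=\tau+\eps+L\Delta$. Since $|s'-s|\le\Delta$, inequality \eqref{gs-compare} shows that
$$
\{g_s>e^{-\tau-\eps}\}\subset\{g_{s'}>e^{-\tau'}\}.
$$
Thus $y'\le\xi(\tau',s')$ and $\Phi(\tau',s')\ge\Phi(\tau,s)$. As $\tau'-\tau\le(L+1)\Delta$, the triple $(\tau',s',y')$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:B} and~\ref{thm:C}]
We first pass to the limit in the approximating problems. By Lemma~\ref{lem:bounds}, a subsequence of $(u_k)$ converges weakly in $W^{1,p}(Q)$ and almost everywhere to some $u\in W^{1,p}_0(Q)$ with $v\le u\le K$. Testing with $u_k-\frac1k-u$ and using the monotonicity of $A$, we find
$$
\tfrac1c\int_Q|\nabla u_k-\nabla u|^p\dd x\le\int_Q\big[H-b(x,u_k)A(\nabla u)\big]\cdot(\nabla u_k-\nabla u)\dd x .
$$
The bracket converges strongly in $L^{p'}(Q)$, so the right-hand side tends to zero. Hence $u$ solves \eqref{eq} in $Q$ with $f=-\nabla\cdot H$. By Lemma~\ref{lem:lower}, the trace of $u-v$ on $S_{j_1}$ is at least $\nu$, and so $u\ne v$. We extend $u$ by zero. Since $F=0$ almost everywhere in $\{u=v\}$, Lemma~\ref{lem:kato} applied in $Q$ shows that
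\begin{equation}\label{global}
\nabla\cdot\big[b(x,u)A(\nabla u)\big]=\nabla\cdot\big[b(x,v)A(\nabla v)\big]\quad\text{in all of }\R^n .
\end{equation}

The field $H$ from \eqref{def:H} is continuous in $\R^n$ and of class $C^1$ in $Q$. Since $|\nabla_xb|\preceq r^{-1}$ in $U_j\times[-1,1]$, Proposition~\ref{prop:barrier}\,(i) gives
$$
|DH|\preceq\gamma^{p-1}r^{-1-2\eps}\quad\text{in }U_j .
$$
For small $\eps$ the right-hand side is a positive power of $r$ in case (a). The same is true in case (b) if $(p-4)(p-1)>p-2$, that is, if $p>3+\sqrt3$, and in case (c) if $(1-\sigma)(p-1)>1$. Under these conditions $H\in C^1(\R^n)$.

For Theorem~\ref{thm:C} we place $\overline Q$ inside $\Omega$ and use the coefficient \eqref{b-holder}. Then $u$ and $v$ are the required solutions.

For Theorem~\ref{thm:B} we translate and rotate so that $x_o=0$ and $\partial_1\theta(0,s_o)>0$. We choose $R$ so small that $\overline Q\subset\Omega$ and $\partial_1\theta(\cdot,s_o)>0$ in $\overline Q$, and carry out the construction for the coefficient $b(x,s_o+s)$. Let $\eta\in C_0^\infty(\Omega)$ be equal to $1$ near $\overline Q$, and set
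$$
\hat v:=s_o\eta+v,\qquad\hat u:=s_o\eta+u .
$$
By \eqref{global}, both functions solve the Dirichlet problem with $f=-\nabla\cdot[b(x,\hat v)A(\nabla\hat v)]$. The field in brackets differs from $H$ by a $C^1$ field with compact support in $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
In case (i) we may take $b_1,b_2>0$. The function $U:=\int_0^ub_2(s)^{\frac1{p-1}}\dd s$ then solves the strictly monotone problem $-\nabla\cdot(b_1A(\nabla U))=f$ in $W^{1,p}_0(\Omega)$, and is therefore unique. In case (ii) we extend two solutions by zero and apply Theorem~\ref{thm:A}. If (i) fails, then $\nabla_x\theta\not\equiv0$ in $\Omega\times\R$, because $\Omega$ is connected. If (ii) fails as well, Theorem~\ref{thm:B} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ice}]
For $\delta>0$ let $b(x,s):=T_\delta(s-z(x))^\alpha$, where $T_\delta\ge\frac\delta2$ is smooth and $T_\delta(t)=t$ for $t\ge\delta$. Any two solutions as in the corollary are continuous, so they solve \eqref{eq} with this coefficient if $\delta$ is small. If $z$ is Lipschitz continuous, then $\theta$ is locally Lipschitz continuous, and Theorem~\ref{thm:A} gives the first claim.

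For the second claim we take $\delta=1$ and $s_o:=\sup_\Omega z+2$. Then $\theta(x,s_o)=\frac\alpha{p-1}(s_o-z(x))^{-1}$ has a nonzero gradient at some point of $\Omega$. In the proof of Theorem~\ref{thm:B} we now choose $\eta\in C_0^\infty(\R^2)$ equal to $1$ near $\overline\Omega$. The functions $\hat v\le\hat u$ have the same boundary value $s_o$ and are at least $z+1$ in $\overline\Omega$. Thus they are different solutions to \eqref{ice} with the same right-hand side.
\end{proof}

\end{document}
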